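\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bbm,mathrsfs,enumitem}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theostar}{Theorem}
\renewcommand{\thetheostar}{\Alph{theostar}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ddr}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\ee}{\mathbbm{e}}

\title[The conditioned logistic CB process without dual diffusions]{The logistic branching process conditioned on non-extinction: a proof without dual diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Foucart, Rivero and Winter conditioned the logistic continuous-state branching process on non-extinction through its total progeny. They obtained a Doob $h$-transform which is Feller and has a finite lifetime, ended by killing or by continuous explosion. We give a short proof of their main theorem from It\^o's formula and optional stopping. Truncating the integral that defines $h$ gives the Laplace transform of the mean occupation measure, and the lifetime, the behavior at the lifetime and the Feller property are read from it. No time change, dual process or boundary classification is needed. The argument also gives the mean lifetime, and shows that killing is almost sure under a log-moment condition. The limit formula of the original theorem is false as printed. We show this, and prove the formula with the elapsed time replaced by the progeny accumulated so far.
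\end{abstract}

\maketitle

\section{Introduction}

A continuous-state branching (CB) process conditioned to survive is a branching process with immigration, see Li \cite{Li} and Lambert \cite{Lam07}. When individuals compete, the branching property is lost and the conditioned process is harder to describe. This note concerns the logistic CB (LCB) process of Lambert \cite{Lam05}, which solves, until explosion,
\begin{align}\label{SDE}
Z_t=z&+\sigma\int_0^t\sqrt{Z_r}\,\ddr B_r+\gamma\int_0^tZ_r\,\ddr r-\frac c2\int_0^tZ_r^2\,\ddr r\\
&+\int_0^t\!\int_0^{Z_{r-}}\!\!\int_{(0,1]}y\,\bar{\mathcal M}(\ddr r,\ddr u,\ddr y)+\int_0^t\!\int_0^{Z_{r-}}\!\!\int_{(1,\infty)}y\,\mathcal M(\ddr r,\ddr u,\ddr y).\nonumber
\end{align}
Here $c>0$, $\sigma\geq0$, $\gamma\in\mathbb R$, and $\pi$ is a measure on $(0,\infty)$ that integrates $1\wedge y^2$. The Brownian motion $B$ is independent of the Poisson measure $\mathcal M$, which has intensity $\ddr r\,\ddr u\,\pi(\ddr y)$ and compensated version $\bar{\mathcal M}$. The branching mechanism is
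\[
\Psi(x):=\frac{\sigma^2}2x^2-\gamma x+\int_0^\infty\big(e^{-xy}-1+xy\one_{\{y\leq1\}}\big)\pi(\ddr y).
\]
We write $\PP_z$ for the law of $Z$, and $J_t:=\int_0^tZ_r\,\ddr r$ for the progeny up to time $t$. The total progeny is $J:=J_\infty$. Put $\kappa:=c/2$, fix $x_0>0$ and define, on $(0,\infty)$,
\[
w(x):=\exp\Big(-\int_{x_0}^x\frac{\Psi(u)}{\kappa u}\,\ddr u\Big),\qquad s(\ddr x):=\frac{w(x)}x\,\ddr x,\qquad S(a):=\int_a^\infty s(\ddr x).
\]
We work throughout under the hypothesis
\[
\mathbb H:\qquad \int_0^{x_0}s(\ddr x)=\infty\quad\text{and}\quad\Psi(\infty)=\infty,
\]
under which the population dies out, see Foucart \cite{Fou19}. Foucart, Rivero and Winter \cite{FRW} make it survive by requiring $J$ to exceed an exponential variable of large mean. This leads them to the Doob transform of $Z$ by
\begin{equation}\label{defh}
h(z):=\int_0^\infty(1-e^{-xz})\,s(\ddr x),\qquad z\geq0.
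\end{equation}
Our aim is a direct proof of their main result, \cite[Theorem 3]{FRW}, and of \cite[Theorem 2]{FRW}, on which it rests. All references to \cite{FRW} are to the arXiv version of August 2024.

\subsubsection*{With duality}
The proof in \cite{FRW}, the only one we know of, involves four auxiliary processes. The progeny is studied by time-changing $Z$ into an Ornstein--Uhlenbeck type process and applying Shiga's recurrence criterion \cite{Shiga}. The lifetime is studied through the Laplace dual $U$ of $Z$, the Siegmund dual $V$ of $U$, and a Doob transform of $V$, to which Feller's tests are applied. The Feller property comes from the resulting representation of the semigroup and from the theorem of \cite{Fou19} that $\infty$ is an entrance boundary for $Z$.

\subsubsection*{Without duality}
We use none of these processes or results. Cut the integral \eqref{defh} at $a>0$ and set
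\[
h_a(z):=\int_a^\infty(1-e^{-xz})\,s(\ddr x).
\]
This function is bounded by $S(a)$, and the generator of $Z$ maps it to $-\kappa w(a)ze^{-az}$. From this we shall get
\begin{equation}\label{green}
\EE_z\int_0^\infty Z_te^{-aZ_t}\,\ddr t=\frac{h_a(z)}{\kappa w(a)}.
\end{equation}
Letting $a\to0$ gives $\EE_z(J)$, which decides between killing and explosion. Integrating against $S(a)\,\ddr a$ shows that $z\mapsto\EE_z\int_0^\infty h(Z_t)\,\ddr t$ is bounded and continuous. Boundedness gives the finite lifetime and the Feller property at $\infty$. Continuity gives the Feller property elsewhere.

\subsubsection*{Earlier work}
The function $h$, its image under the generator and the conditioning scheme are due to \cite{FRW}. Lemma \ref{lem:cond} below is their argument, applied to the correct event. The functions $f_\theta$ used there come from the first passage theory of Ornstein--Uhlenbeck type processes, see Hadjiev \cite{Had} and \cite[Lemma 4.4]{Fou19}, and also Duhalde et al.\ \cite{DFM} for CB processes with immigration. Identity \eqref{green} is close to the computation of mean extinction times under a log-moment condition in \cite{Lam05}, see also Leman and Pardo \cite{LP}. Our contribution is to observe that it carries the whole study of the conditioned process. Expressing the lifetime of an $h$-process through the potential of $h$ is classical. Downward passage times are used in the spirit of Lemma \ref{lem:feller} by Foucart, Li and Zhou \cite{FLZ}, to start Feller processes from infinity.

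\section{Main results}

The first statement is \cite[Theorem 2]{FRW}. It makes the Doob transform well defined.

\begin{theorem}\label{thm:h}
Assume $\mathbb H$ and let $z>0$.
\begin{enumerate}[label=\roman*)]
\item The function $h$ is finite, strictly increasing and of class $C^2$. It satisfies $h(0)=0$, $h(\infty)=\infty$, $h'(0)<\infty$ and $\int^\infty h(y)\pi(\ddr y)<\infty$.
\item The process $(h(Z_t),t\geq0)$ is a $\PP_z$-supermartingale and is not a martingale. It is a local martingale if and only if $\int^\infty\log y\,\pi(\ddr y)=\infty$.
\end{enumerate}
\end{theorem}

Let $\PP^\uparrow_z$ be the $h$-transform of $\PP_z$, with cemetery state $\infty$ and lifetime $\zeta$:
\[
\one_{\{t<\zeta\}}\,\ddr\PP_z^\uparrow=\frac{h(Z_t)}{h(z)}\,\ddr\PP_z\quad\text{on }\mathcal F_t.
\]
Write $P_t^\uparrow f(z):=\EE_z^\uparrow(f(Z_t))$ and $P^\uparrow_tf(\infty):=f(\infty)$. We call the process \emph{Feller} if, for each bounded continuous $f$ on $(0,\infty]$, the function $P_t^\uparrow f$ is continuous on $(0,\infty]$ and tends pointwise to $f$ as $t\to0$. In particular $P_t^\uparrow$ then preserves the bounded continuous functions on $(0,\infty)$ that vanish at $\infty$, which is the property meant in \cite{FRW}.

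\begin{theorem}\label{thm:main}
Assume $\mathbb H$ and let $z>0$.
\begin{enumerate}[label=\roman*)]
\item Under $\PP_z^\uparrow$, $Z$ is a Feller process with values in $(0,\infty]$. Its lifetime is almost surely finite, and in fact
\begin{equation}\label{meanlife}
\EE_z^\uparrow(\zeta)=\frac1{\kappa h(z)}\int_0^\infty h_a(z)\frac{S(a)}{w(a)}\,\ddr a<\infty.
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item If $\int^\infty\log y\,\pi(\ddr y)<\infty$, the process is killed: $\PP_z^\uparrow(Z_{\zeta-}<\infty)=1$.
\item If $\int^\infty\log y\,\pi(\ddr y)=\infty$, it explodes continuously: $\PP_z^\uparrow(Z_{\zeta-}=\infty)=1$.
\end{enumerate}
\item Let $\ee$ be a standard exponential variable independent of $Z$. For all $t\geq0$ and $\Lambda\in\mathcal F_t$,
\begin{equation}\label{limit}
\PP_z^\uparrow(\Lambda,t<\zeta)=\lim_{\theta\to0}\PP_z\big(\Lambda,\ J_t\leq\ee/\theta\ \big|\ J\geq\ee/\theta\big).
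\end{equation}
The convergence is uniform in $\Lambda$, and $t$ may be replaced by any stopping time.
\end{enumerate}
\end{theorem}

\begin{remark}
Part i) is stronger than \cite[Theorem 3-i)]{FRW}, where the mean lifetime is not computed and killing in case (a) is only shown to have positive probability.
\end{remark}

Part ii) differs from \cite[Theorem 3-ii)]{FRW}, which has the event $\{t\leq\ee/\theta\}$ in place of $\{J_t\leq\ee/\theta\}$. The change is necessary, whatever the parameters.

\begin{proposition}\label{prop:false}
Assume $\mathbb H$. There exist $z>0$ and $t>0$ such that
\[
\lim_{\theta\to0}\PP_z\big(t\leq\ee/\theta\ \big|\ J\geq\ee/\theta\big)\neq\PP_z^\uparrow(t<\zeta).
\]
\end{proposition}

\begin{remark}
This is easy to see for $\Psi(x)=x$. Then $Z$ is deterministic and positive, so for $t>J$ the left side is $0$ while the right side is $h(Z_t)/h(z)>0$. The reason is that $\ee/\theta$ is a level for the progeny and should be compared with $J_t$. The calculation in \cite{FRW} itself passes to the event $\{J_t<\ee/\theta\}$ midway, so we regard \eqref{limit} as the intended statement. The printed formula is correct if time is measured by the progeny: apply ii) at the stopping time $\inf\{r:J_r>t\}$.
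\end{remark}

\noindent\textbf{Organization of the paper.} Section \ref{sec:prelim} recalls the standard facts that define $\PP_z$ and $\PP_z^\uparrow$, and gives elementary bounds on $w$. Identity \eqref{green} and Theorem \ref{thm:h} are proved in Section \ref{sec:h}, and Theorem \ref{thm:main} and Proposition \ref{prop:false} in Section \ref{sec:main}. We do not revisit the other theorems of \cite{FRW}, on the case $c=0$, the stochastic equation under $\PP_z^\uparrow$ and the entrance from $0$.

\section{Preliminaries}\label{sec:prelim}

We work with the canonical right-continuous process $Z$ and its right-continuous natural filtration $(\mathcal F_t)$. Stopping times may be infinite. We set $\tau_n:=\inf\{t\geq0:Z_t>n\}$ and write $\|\cdot\|$ for the supremum norm. The letter $C$ denotes finite constants.

\subsection{Doob's $h$-transforms}
The following construction is classical, see Chung and Walsh \cite[Section 11.3]{CW}.

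\begin{theostar}\label{thm:doob}
Let $(Z,\PP_z)$ be a right-continuous strong Markov process on $[0,\infty)$. Let $h$ be continuous on $[0,\infty)$, positive on $(0,\infty)$ and zero at $0$, and suppose that $h(Z)$ is a supermartingale under every $\PP_z$. Then there are laws $\PP_z^\uparrow$, $z>0$, under which $Z$ is right-continuous and strong Markov, lies in $(0,\infty)$ before its lifetime $\zeta$ and equals $\infty$ from $\zeta$ on, such that for every stopping time $T$ and every $\Lambda\in\mathcal F_T$,
\begin{equation}\label{doob}
\PP_z^\uparrow(\Lambda,T<\zeta)=\frac1{h(z)}\EE_z\big(h(Z_T)\one_{\Lambda\cap\{T<\infty\}}\big).
\end{equation}
\end{theostar}

\subsection{Background on LCB processes}
Equation \eqref{SDE} has a unique nonnegative solution up to the explosion time $\lim_n\tau_n$. It is a c\`adl\`ag strong Markov process with no negative jumps, absorbed at $0$; see Palau and Pardo \cite[Theorem 1]{PP} and \cite[Section 4]{Fou19}. This and Theorem \ref{thm:doob} are all that we take from the literature, apart from textbook stochastic calculus.

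For $f\in C_b^2([0,\infty))$, the function
\[
\LL f(z):=z\Big(\frac{\sigma^2}2f''(z)+(\gamma-\kappa z)f'(z)+\int_0^\infty\big(f(z+y)-f(z)-yf'(z)\one_{\{y\leq1\}}\big)\pi(\ddr y)\Big)
\]
is locally bounded, and by It\^o's formula
\begin{equation}\label{ito}
f(Z_{t\wedge\tau_n})-\int_0^{t\wedge\tau_n}\LL f(Z_r)\,\ddr r\quad\text{is a }\PP_z\text{-martingale}.
\end{equation}
The operator $\LL$ maps $z\mapsto e^{-xz}$ to $z(\Psi(x)+\kappa xz)e^{-xz}$. Since $\kappa xw'(x)=-\Psi(x)w(x)$, multiplying by the density of $s$ turns this into a derivative in $x$:
\[
z\big(\Psi(x)+\kappa xz\big)e^{-xz}\,\frac{w(x)}x=-\kappa z\,\partial_x\big(w(x)e^{-xz}\big).
\]
Let $\varphi\geq0$ satisfy $\int_0^\infty(1+x^2)\varphi(x)s(\ddr x)<\infty$. Then $F(z):=\int_0^\infty e^{-xz}\varphi(x)s(\ddr x)$ belongs to $C_b^2([0,\infty))$ and
\begin{equation}\label{LF}
\LL F(z)=-\kappa z\int_0^\infty\varphi(x)\,\partial_x\big(w(x)e^{-xz}\big)\,\ddr x.
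\end{equation}
Fubini's theorem applies here because $|e^{-xy}-1+xy\one_{\{y\leq1\}}|\leq(1+x^2)(1\wedge y^2)$. We shall use \eqref{LF} twice, once with an indicator and once with a power.

\subsection{Estimates on $w$}

\begin{lemma}\label{lem:w}
Assume $\mathbb H$.
\begin{enumerate}[label=\roman*)]
\item There is $\beta>0$ such that $w(x)\leq Ce^{-\beta x}$ for all $x>0$.
\item The constant $K:=\kappa^{-1}\int_0^\infty S(a)^2w(a)^{-1}\,\ddr a$ is finite.
\item The limit $\ell:=w(0+)$ exists in $[0,\infty)$, and $\ell>0$ if and only if $\int^\infty\log y\,\pi(\ddr y)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) As $\Psi$ is convex and $\Psi(0)=0$, the ratio $\Psi(u)/u$ is nondecreasing, so $\log w$ is concave. Choose $x_1$ with $\beta:=\Psi(x_1)/(\kappa x_1)>0$, and bound $\log w$ by its tangent at $x_1$.

ii) For $x\geq a\geq x_1$, concavity gives $w(x)\leq w(a)e^{-\beta(x-a)}$. Hence $S(a)\leq w(a)/(\beta x_1)$, and $S^2/w$ is integrable at $\infty$ by i). As $a\to0$, we have $S(a)=O(\log(1/a))$ because $w$ is bounded, and $\log w(a)=o(\log(1/a))$ because $\Psi(0+)=0$. Thus $S(a)^2/w(a)=O(a^{-1/2})$.

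iii) Put $\Phi(u):=\int_{(1,\infty)}(1-e^{-uy})\pi(\ddr y)$. From the form of $\Psi$,
\begin{equation}\label{Phi}
|\Psi(u)+\Phi(u)|\leq C(u+u^2),\qquad u\geq0.
\end{equation}
So $\log w(0+)$ exists in $[-\infty,\infty)$, and it is finite exactly when $\int_0^1\Phi(u)\,\ddr u/u<\infty$. Finally, $\int_0^1(1-e^{-uy})\,\ddr u/u-\log y$ is bounded for $y\geq1$.
\end{proof}

\section{Proof of Theorem \ref{thm:h}}\label{sec:h}

By Lemma \ref{lem:w}-i), $h$ is finite and smooth on $[0,\infty)$, with $h(0)=0$ and $h'(z)=\int_0^\infty e^{-xz}w(x)\,\ddr x\in(0,\infty)$. By $\mathbb H$, $h(\infty)=S(0)=\infty$. Each $h_a$ is continuous, strictly increasing and bounded by $S(a)$, and $h_a\uparrow h$ as $a\downarrow0$. From now on $z>0$. Set
\[
A^a_t:=\kappa w(a)\int_0^tZ_re^{-aZ_r}\,\ddr r.
\]

\begin{lemma}\label{lem:key}
Under $\PP_z$, almost surely, $Z$ is bounded, $J<\infty$ and $Z_t\to0=:Z_\infty$. For every $a>0$, $h_a(Z)+A^a$ is a uniformly integrable martingale, and \eqref{green} holds.
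\end{lemma}

\begin{proof}
Take $\varphi=\one_{[a,\infty)}$ in \eqref{LF}. Then $h_a=S(a)-F$, so
\[
\LL h_a(z)=-\kappa w(a)ze^{-az}.
\]
By \eqref{ito}, $h_a(Z)+A^a$ stopped at $\tau_n$ is a nonnegative martingale. Therefore $h_a(n)\PP_z(\tau_n\leq t)\leq h_a(z)$. Letting $t\to\infty$ and $a\to0$ gives $\PP_z(\tau_n<\infty)\leq h(z)/h(n)$, which tends to $0$ as $n\to\infty$. So $Z$ is almost surely bounded, and in particular it does not explode.

The local martingale $h_a(Z)+A^a$ is bounded by a constant on each bounded time interval, hence is a martingale. It follows that $\EE_z(A_\infty^a)\leq h_a(z)$, so the martingale is dominated by the integrable variable $S(a)+A^a_\infty$. The nonnegative supermartingale $h_a(Z)$ converges, and so does $Z$, since $h_a$ is strictly increasing. As $Z$ is bounded, $A^a_\infty<\infty$ implies $J<\infty$, and this forces the limit of $Z$ to be $0$. The terminal value of the martingale is thus $A_\infty^a$, and $\EE_z(A^a_\infty)=h_a(z)$ is \eqref{green}.
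\end{proof}

We first let $a$ go to $0$, and then integrate in $a$.

\begin{lemma}\label{lem:a0}
The process $h(Z)$ is a $\PP_z$-supermartingale, and
\begin{equation}\label{EJ}
\EE_z(J)=\frac{h(z)}{\kappa\ell}\in(0,\infty].
\end{equation}
For every $n$ and every stopping time $T\leq\tau_n$, the variable $J_T$ is integrable and
\begin{equation}\label{dynkin}
h(z)=\EE_z\big(h(Z_T)\big)+\kappa\ell\,\EE_z(J_T).
\end{equation}
\end{lemma}

\begin{proof}
The process $h(Z)$ is the increasing limit of the supermartingales $h_a(Z)$, and \eqref{EJ} follows from \eqref{green} by monotone convergence. If $T\leq\tau_n$, then $J_T\leq e^n\int_0^\infty Z_te^{-Z_t}\,\ddr t$, which is integrable by \eqref{green}. Optional stopping gives $h_a(z)=\EE_z(h_a(Z_T))+\EE_z(A_T^a)$. As $a\downarrow0$ we have $h_a\uparrow h$, $w(a)\to\ell$ and $\int_0^TZ_te^{-aZ_t}\,\ddr t\uparrow J_T$. This yields \eqref{dynkin}.
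\end{proof}

\begin{lemma}\label{lem:G}
The function $G(z):=\EE_z\int_0^\infty h(Z_t)\,\ddr t$ is continuous and bounded by $K$. It is given by
\begin{equation}\label{G}
G(z)=\frac1\kappa\int_0^\infty h_a(z)\frac{S(a)}{w(a)}\,\ddr a.
\end{equation}
\end{lemma}

\begin{proof}
Writing $1-e^{-xy}=\int_0^xye^{-ay}\,\ddr a$ in \eqref{defh} gives $h(y)=\int_0^\infty ye^{-ay}S(a)\,\ddr a$. So \eqref{G} is \eqref{green} integrated against $S(a)\,\ddr a$. Since $h_a\leq S(a)$, the bound and the continuity follow from Lemma \ref{lem:w}-ii) and dominated convergence.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:h}.}
In i), only the last claim remains. We have $\int_{(1,\infty)}h\,\ddr\pi=\int_0^\infty\Phi(x)w(x)\,\ddr x/x$. By \eqref{Phi}, the integrand is at most $\kappa w'(x)+C(1+x)w(x)$. By Lemma \ref{lem:w}-i), its integral over $[\varepsilon,1/\varepsilon]$ therefore stays bounded as $\varepsilon\to0$.

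For ii), the supermartingale $h(Z)$ cannot have constant mean, since $G(z)<\infty$. As \eqref{dynkin} holds for all stopping times $T\leq\tau_n$, the process $h(Z)+\kappa\ell J_\cdot$ is a local martingale. The process $J_\cdot$ is nondecreasing and not constant, so it is not a local martingale. Hence $h(Z)$ is one if and only if $\ell=0$, and Lemma \ref{lem:w}-iii) concludes.\qed

\section{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:false}}\label{sec:main}

Theorem \ref{thm:doob} now applies. Since $h(Z_\infty)=0$ under $\PP_z$, the event $\{T<\infty\}$ can be dropped from \eqref{doob}.

\subsection{Proof of Theorem \ref{thm:main}}

\begin{lemma}\label{lem:life}
One has $\EE_z^\uparrow(\zeta)=G(z)/h(z)\leq K/h(z)$. Under $\PP_z^\uparrow$, the limit $Z_{\zeta-}$ exists almost surely. It is almost surely finite if $\ell>0$, and almost surely infinite if $\ell=0$.
\end{lemma}

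\begin{proof}
The first claim follows by integrating $\PP_z^\uparrow(t<\zeta)=\EE_z(h(Z_t))/h(z)$ over $t$.

With $1/h(\infty)=0$, \eqref{doob} gives $P_t^\uparrow(1/h)\leq1/h$. So $1/h(Z)$ is a nonnegative right-continuous $\PP_z^\uparrow$-supermartingale. It has finite left limits, hence $Z$ has left limits in $(0,\infty]$, in particular at $\zeta$. By \eqref{doob} again, almost surely $Z$ is bounded on $[0,t]$ for every rational $t<\zeta$. Therefore $Z_{\zeta-}=\infty$ if and only if $\tau_n<\zeta$ for all $n$. By \eqref{doob} and \eqref{dynkin},
\[
\PP_z^\uparrow(Z_{\zeta-}=\infty)=\lim_{n\to\infty}\frac{\EE_z(h(Z_{\tau_n}))}{h(z)}=1-\lim_{n\to\infty}\frac{\kappa\ell\,\EE_z(J_{\tau_n})}{h(z)}.
\]
This equals $1$ if $\ell=0$. If $\ell>0$ it equals $0$, by \eqref{EJ} and because $J_{\tau_n}\uparrow J$.
\end{proof}

\begin{lemma}\label{lem:feller}
The semigroup $(P_t^\uparrow)$ is Feller.
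\end{lemma}

\begin{proof}
We begin with the semigroup $(P_t)$ of the LCB process. Let $0<y<z$ and $T:=\inf\{t:Z_t<y\}$. Under $\PP_z$, the process tends to $0$ and has no negative jumps, so $T<\infty$ and $Z_T=y$. The strong Markov property gives
\[
h(y)\,\EE_z(T)\leq\EE_z\int_0^Th(Z_r)\,\ddr r=G(z)-G(y).
\]
Let $g\in C_c^2((0,\infty))$. The function $\LL g$ vanishes to the right of the support of $g$, so it is bounded. By the strong Markov property, and optional stopping at the integrable times $t$ and $t+T$,
\[
|P_tg(y)-P_tg(z)|=\big|\EE_z\big(g(Z_{t+T})-g(Z_t)\big)\big|=\Big|\EE_z\int_t^{t+T}\LL g(Z_r)\,\ddr r\Big|\leq\|\LL g\|\,\frac{G(z)-G(y)}{h(y)}.
\]
As $G$ is continuous, $P_tg$ is continuous on $(0,\infty)$. By uniform approximation, this remains true for every continuous $g$ that vanishes at $0$ and at $\infty$.

Now let $f$ be bounded and continuous on $(0,\infty]$, and let $t>0$. Subtracting a constant and approximating uniformly, we may assume that $f$ vanishes near $\infty$. Then $hf$ vanishes at $0$ and at $\infty$, so $P_t^\uparrow f=P_t(hf)/h$ is continuous on $(0,\infty)$. It is continuous at $\infty$ because, by Lemma \ref{lem:life},
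\[
|P_t^\uparrow f(z)|\leq\|f\|\,\PP_z^\uparrow(\zeta>t)\leq\frac{\|f\|K}{t\,h(z)}\underset{z\to\infty}{\longrightarrow}0.
\]
Finally, $P_t^\uparrow f\to f$ pointwise as $t\to0$, by right-continuity of the paths.
\end{proof}

\begin{lemma}\label{lem:cond}
For every stopping time $T$, uniformly in $\Lambda\in\mathcal F_T$,
\[
\lim_{\theta\to0}\PP_z\big(\Lambda,\ J_T\leq\ee/\theta\ \big|\ J\geq\ee/\theta\big)=\PP_z^\uparrow(\Lambda,T<\zeta).
\]
\end{lemma}

\begin{proof}
For $0<\theta\leq\kappa$, set
\[
f_\theta(z):=\int_0^\infty e^{-xz}x^{\theta/\kappa}s(\ddr x),\qquad g_\theta(z):=f_\theta(0)-f_\theta(z)=\int_0^\infty(1-e^{-xz})x^{\theta/\kappa}s(\ddr x).
\]
By Lemma \ref{lem:w}-i), we may take $\varphi(x)=x^{\theta/\kappa}$ in \eqref{LF} and integrate by parts with no boundary terms. This gives $\LL f_\theta(z)=\theta zf_\theta(z)$. By \eqref{ito} and the product rule, $e^{-\theta J_t}f_\theta(Z_t)$ is a bounded martingale. Its limit is $e^{-\theta J}f_\theta(0)$, so
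\[
\PP_z(J\geq\ee/\theta)=\EE_z(1-e^{-\theta J})=g_\theta(z)/f_\theta(0).
\]
Integrating out $\ee$ and applying the strong Markov property at $T$, we get
\[
\PP_z\big(\Lambda,\ J_T\leq\ee/\theta\ \big|\ J\geq\ee/\theta\big)=\frac{\EE_z\big(\one_\Lambda(e^{-\theta J_T}-e^{-\theta J})\big)}{\EE_z(1-e^{-\theta J})}=\EE_z\Big(\one_\Lambda\,e^{-\theta J_T}\frac{g_\theta(Z_T)}{g_\theta(z)}\Big).
\]
Since $x^{\theta/\kappa}\leq1+x$, we have $g_\theta\leq h+h'(0)$, and $g_\theta\to h$ pointwise as $\theta\to0$. The variable $h(Z_T)$ is integrable because $h(Z)$ is a nonnegative supermartingale, and $J_T\leq J<\infty$. By dominated convergence, $e^{-\theta J_T}g_\theta(Z_T)/g_\theta(z)$ tends to $h(Z_T)/h(z)$ in $L^1(\PP_z)$. We conclude with \eqref{doob}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Part i) follows from Lemmas \ref{lem:life} and \ref{lem:feller}, together with \eqref{G} and Lemma \ref{lem:w}-iii). Part ii) is Lemma \ref{lem:cond}.\qed

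\subsection{Proof of Proposition \ref{prop:false}}
Since $(1-e^{-\theta u})/\theta\uparrow u$ as $\theta\downarrow0$,
\[
\PP_z\big(\ee/\theta<t\ \big|\ J\geq\ee/\theta\big)=\frac{\EE_z(1-e^{-\theta(t\wedge J)})}{\EE_z(1-e^{-\theta J})}\underset{\theta\to0}{\longrightarrow}\frac{\EE_z(t\wedge J)}{\EE_z(J)}.
\]
We compare this limit with $\PP_z^\uparrow(\zeta\leq t)$.

If $\ell=0$, the limit is $0$ by \eqref{EJ}, whereas $\PP_z^\uparrow(\zeta\leq t)>0$ for large $t$ by Lemma \ref{lem:life}.

If $\ell>0$, then \eqref{EJ} and the Markov property give $\EE_z(h(Z_t))=\kappa\ell\,\EE_z(J-J_t)$, so that $\PP_z^\uparrow(\zeta\leq t)=\EE_z(J_t)/\EE_z(J)$. By Fatou's lemma, $\liminf_{t\to0}\EE_z(J_t)/t\geq z$. For $z>1$ and small $t$ we therefore have $\EE_z(J_t)>t\geq\EE_z(t\wedge J)$, and the two quantities differ.\qed

\end{document}
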